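\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\rrad}{\mathfrak{r}}
\renewcommand{\L}{\Lambda}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\HH}{\operatorname{HH}\nolimits}
\newcommand{\tr}{\operatorname{tr}\nolimits}
\newcommand{\op}{{\operatorname{op}\nolimits}}
\newcommand{\kar}{{\operatorname{char}\,}}
\newcommand{\Fg}{\textup{\textbf{(Fg)}}}
\newcommand{\tA}{\widetilde{\mathbb{A}}}
\newcommand{\tD}{\widetilde{\mathbb{D}}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\tZ}{\widetilde{\mathbb{Z}}}
\newcommand{\tDZ}{\widetilde{D\mathbb{Z}}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{theorem}{Theorem}

\begin{document}

\title[Radical cube zero algebras and central elements]
{Radical cube zero weakly symmetric algebras and central elements
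of the Koszul dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erdmann and Solberg determined which weakly symmetric algebras with
radical cube zero satisfy the finite generation condition \Fg, by
computing central elements of the Koszul dual for each diagram in turn.
We give a short proof, valid in every characteristic. In the tame case
a single central element of positive degree already implies \Fg. In
the types that required long computations, such an element exists
because a linear system has more unknowns than equations.
\end{abstract}

\maketitle

\section*{Introduction}

Support varieties for modules over a finite dimensional algebra $\L$
can be defined through the Hochschild cohomology ring $\HH^*(\L)$.
They behave much as they do for finite groups when $\HH^*(\L)$ is
Noetherian and $\Ext^*_\L(\L/\rrad,\L/\rrad)$ is a finitely generated
module over it, where $\rrad$ is the radical of $\L$ \cite{EHSST}. This
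condition is called \Fg. The purpose of this paper is to give a short
proof of the following classification, due to Erdmann and Solberg
\cite{ES}. The types are recalled in Theorem \ref{thm:benson}, and the
parameter $q$ in Section \ref{sec:A}.

\begin{theorem}
Let $\L$ be an indecomposable finite dimensional weakly symmetric
algebra over an algebraically closed field $k$, with $\rrad^3=0$ and
$\rrad^2\neq 0$. Then $\L$ satisfies \Fg\ if and only if one of the
following holds.
\begin{enumerate}
\item[(a)] $\L$ is of finite representation type.
\item[(b)] $\L$ is of type $\tD_n$ $(n\geq 4)$, $\tZ_n$ $(n>0)$,
$\tDZ_n$ $(n\geq 2)$, $\tE_6$, $\tE_7$ or $\tE_8$.
\item[(c)] $\L$ is of type $\tZ_0$ or $\tA_n$, with parameter $q$ a root
of unity.
\item[(d)] $\L$ is of type $\tZ_0$ or $\tA_1$ with a Jordan relation, and
$\kar k>0$.
\end{enumerate}
\end{theorem}

The two algebras with a Jordan relation (see Section \ref{sec:A}) do
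not occur among the presentations considered in \cite{ES}. We include
them so that every algebra of these types is accounted for.

As in \cite{ES}, the finite type case follows from a theorem of Dugas,
and the substance of the proof is to decide when the Koszul dual $E$ of
a tame algebra $\L$ is finite over its centre. In \cite{ES} this is done
diagram by diagram, by writing down two central elements and reducing
monomials modulo them. For $\tE_8$ the elements have degrees $12$ and
$20$. We replace these computations by two observations. First, $E$ is
finite over its centre as soon as it has \emph{one} non-zero central
element of positive degree (Theorem \ref{thm:one}). Second, such an
element exists whenever the graph of $\L$ is a tree with at most one
loop, by a count of unknowns and equations (Proposition
\ref{prop:count}). Neither argument depends on the characteristic or on
the scalars in the relations. For the remaining graphs the candidate
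for a central element can be read off from the relations.

When the graph is a tree, $E$ is a preprojective algebra of Euclidean
type. Such algebras have been studied through the representation theory
of tame hereditary algebras \cite{BGL}, through the McKay
correspondence \cite{CBH}, and over the integers by means of Gr\"obner
bases \cite{Sch}. Haugland and Sand\o y \cite{HS} use their finiteness
over the centre to obtain \Fg\ for trivial extensions of tame hereditary
algebras, and the results of \cite{Sa} on selfinjective algebras are
obtained by reduction to \cite{ES}. We use none of these results, but
several of our ideas have earlier sources. The translation to the
Koszul dual is that of \cite{ES}. The corner algebra at an extending
vertex plays a central role in \cite{CBH}. That $E$ is Noetherian is
known \cite{BGL}, \cite[Theorem 6.6]{RR}; we reprove it because the
same few lines show that the corner algebra is a domain. The use of
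Tsen's theorem for graded domains of quadratic growth follows Artin and
Stafford \cite{AS}. Finally, our count is an Euler characteristic, in
the spirit of Happel's trace formula \cite{Ha}; see \cite{AnS} for
other uses of Euler characteristics for preprojective algebras.

\section{Background and preliminary results}\label{sec:background}

Let $\L$ be as in the Theorem. Since \Fg\ is Morita invariant, we may
assume that $\L=kQ/I$ with $I$ admissible. Paths are composed from left
to right, and $e_i$ is the idempotent at the vertex $i$. Let $c_{ij}$ be
the number of arrows from $i$ to $j$, and let $\lambda$ be the spectral
radius of the matrix $C=(c_{ij})$.

\begin{thm}[\cite{B}]\label{thm:benson}
The matrix $C$ is symmetric, and $\L$ is of finite representation type
if and only if $\lambda<2$. If $\lambda=2$, then $C$ is the adjacency
matrix of one of the following graphs, called the type of $\L$:
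\begin{enumerate}
\item[(i)] a Euclidean diagram $\tA_n$ $(n\geq1)$, $\tD_n$ $(n\geq 4)$,
$\tE_6$, $\tE_7$ or $\tE_8$;
\item[(ii)] $\tZ_n$ $(n\geq 0)$, a line with vertices $0,\dots,n$ and a
loop at each end;
\item[(iii)] $\tDZ_n$ $(n\geq 2)$, a line with vertices $2,\dots,n$, with
two leaves $0$ and $1$ attached at $2$ and a loop at $n$.
\end{enumerate}
\end{thm}

Here a loop contributes $1$ to the diagonal of $C$. Apart from textbook
material, the other results we quote are the following.

\begin{thm}\label{thm:quoted}
\begin{enumerate}
\item[(a)] \textup{\cite{D}} If $\L$ is of finite representation type,
then $\L$ is periodic as a bimodule.
\item[(b)] \textup{\cite{MV}} If $\L$ is of infinite representation type,
then $\L$ is Koszul.
\item[(c)] \textup{\cite{BGSS}} For a Koszul algebra $\L$, the image of
$\HH^*(\L)$ in $\Ext^*_\L(\L/\rrad,\L/\rrad)$ is the graded centre.
\item[(d)] \textup{\cite{SW}} A finitely generated $k$-algebra which is a
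domain of at most linear growth is commutative.
\end{enumerate}
\end{thm}

For (d), it is shown in \cite{SW} that such a domain is finite over its
centre (see \cite{L} for a short direct proof). Its ring of fractions
is then a finite dimensional division algebra over a field of
transcendence degree at most one over $k$, so it is commutative by
Tsen's theorem.

In case (a) there is a class $\zeta$ in $\HH^*(\L)$ of positive degree
which acts bijectively on the positive degrees of $\HH^*(\L)$ and of
$\Ext^*_\L(\L/\rrad,\L/\rrad)$. Both are then finite over $k[\zeta]$, so
\Fg\ holds. From now on we assume $\lambda\geq2$.

The algebra $\L$ is now Koszul, and $\Ext^*_\L(\L/\rrad,\L/\rrad)$ is, up
to taking the opposite, the quadratic dual $E=\bigoplus_{d\geq0}E_d$ of
$\L$. Write $R=E_0=\bigoplus_i ke_i$ and $V=E_1$. Weak symmetry means
that $\rrad^2=\bigoplus_ie_i\rrad^2e_i$, with one-dimensional summands,
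and that multiplication into $e_i\rrad^2e_i$ is a perfect pairing between
the span of the arrows $i\to j$ and the span of the arrows $j\to i$.
Hence
\[E=kQ/(\omega_i\mid i\in Q_0),\qquad
\omega_i=\sum_{a\text{ starting at }i}aa^*,\]
where $a^*$ runs through a basis of $e_jVe_i$ as $a$ runs through the
arrows $i\to j$.

For a graded right $E$-module $M$ consider the complex
\[K(M)\colon\qquad 0\to M\to M\otimes_RV\to M\to 0,\]
with maps $m\mapsto\sum_a ma\otimes a^*$ and $m\otimes v\mapsto mv$. The
functor $K$ is exact. The homology of $K(M)$ consists of
$H_2(M)=\{m\mid mV=0\}$, a middle term $H_1(M)$, and $H_0(M)=M/MV$. As
$E$ is Koszul and $\rrad^3=0$, the complex $K(E)$ is the Koszul
resolution of $R$ \cite[Section 2]{BGS}. So $H_1(E)=H_2(E)=0$, and for
$d\geq0$ we have exact sequences of $R$-bimodules
\begin{equation}\label{eq:koszul}
0\to E_{d-1}\to E_d\otimes_RV\to E_{d+1}\to0 .
\end{equation}
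The matrices $U_d=(\dim e_iE_de_j)_{i,j}$ therefore satisfy
\begin{equation}\label{eq:rec}
U_{-1}=0,\qquad U_0=1,\qquad U_{d+1}=U_dC-U_{d-1}.
\end{equation}
Since $\L^\op$ satisfies the same hypotheses as $\L$, everything we prove
for right $E$-modules also holds for left $E$-modules.

The next criterion is \cite[Theorem 1.3]{ES}. We include the proof.

\begin{prop}\label{prop:criterion}
The algebra $\L$ satisfies \Fg\ if and only if $E$ is a finite module
over $k[z_1,\dots,z_m]$ for some homogeneous central elements $z_i$ of
positive even degree.
\end{prop}

\begin{proof}
If \Fg\ holds, then the graded commutative ring $\HH^*(\L)$ is generated
over $\HH^0(\L)$ by finitely many homogeneous elements of positive
degree. It is finite over the subalgebra generated by their squares,
and we let the $z_i$ be the images of these squares.

Conversely, lift the $z_i$ to $\HH^*(\L)$ by Theorem \ref{thm:quoted}(c).
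The lifts generate a commutative Noetherian algebra $H$, and
$\Ext^*_\L(\L/\rrad,\L/\rrad)=\HH^*(\L,\Hom_k(\L/\rrad,\L/\rrad))$ is finite
over $H$. Every simple bimodule is a summand of
$\Hom_k(\L/\rrad,\L/\rrad)$. By induction on the length, $\HH^*(\L,M)$ is
finite over $H$ for every finite dimensional bimodule $M$. Taking
$M=\L$ shows that $\HH^*(\L)$ is Noetherian.
\end{proof}

Let $\delta$ be a positive vector with $C\delta=\lambda\delta$. By
\eqref{eq:rec} we have $U_d\delta=u_d\delta$, where
$u_{d+1}=\lambda u_d-u_{d-1}\geq(\lambda-1)u_d$ by induction. If
$\lambda>2$, then $E$ grows exponentially, so \Fg\ fails by Proposition
\ref{prop:criterion}. For the rest of the paper we assume $\lambda=2$.

\section{Growth in the Koszul dual}\label{sec:growth}

In this section we extract from \eqref{eq:koszul} the properties of $E$
that we need. We choose $\delta$ to have integer entries, one of which
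is $1$. For a Euclidean diagram it is the minimal positive imaginary
root, for $\tZ_n$ it is $(1,\dots,1)$, and for $\tDZ_n$ it is
$(1,1,2,\dots,2)$. Let $e$ be the idempotent at a vertex where $\delta$
has the entry $1$, and put $B=eEe$.

For a finite dimensional right $R$-module $X$ let
$\mu(X)=\sum_j\delta_j\dim Xe_j$. Then $\mu(X\otimes_RV)=2\mu(X)$. If $L$
is a graded right ideal of $E$ with $H_1(L)=H_2(L)=0$, the Euler
characteristic of $K(L)$ gives
$\mu(L_{d+1})-2\mu(L_d)+\mu(L_{d-1})=\mu((L/LV)_{d+1})$. Summing, we get
\begin{equation}\label{eq:slope}
\mu(L_d)-\mu(L_{d-1})=\sum_{j\leq d}\mu((L/LV)_j).
\end{equation}
In particular $\mu(e_iE_d)=(d+1)\delta_i$, and so $\dim B_d\leq d+1$.

\begin{lem}\label{lem:growth}
\begin{enumerate}
\item[(a)] Every graded right ideal $L$ of $E$ is finitely generated.
There is an integer $\rho(L)$ such that $\mu(L_d)-\rho(L)d$ is eventually
constant, and $\rho(L)\geq1$ if $L\neq0$.
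\item[(b)] If $M$ is a finitely generated graded right $E$-module and
$Me$ is finite dimensional, then $M$ is finite dimensional.
\item[(c)] If $x\in E$ and $xEe=0$, then $x=0$.
\item[(d)] The algebra $B$ is a Noetherian domain.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $L'/L$ be the sum of the finite dimensional graded submodules of
$E/L$. Then $H_2(E/L')=0$, and the long exact homology sequence gives
$H_1(L')=H_2(L')=0$. So \eqref{eq:slope} applies to $L'$. Its right hand
side is non-decreasing in $d$, and it is bounded because
$\mu(L'_d)\leq\mu(E_d)$ grows at most linearly. Hence $L'$ is finitely
generated, and the claim holds for $L'$ with $\rho(L')=\mu(L'/L'V)$. It
follows that $L'/L$ is finite dimensional, so the claim holds for $L$.

(b) Write $M=P/L$ with $P$ a finitely generated graded projective module.
Then $H_1(M)$ embeds in $L/LV$, which is finite dimensional by (a). For
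large $d$, exactness in the middle of $K(M)$ therefore gives
\[\sum_ic_{ij}\dim M_de_i\leq\dim M_{d-1}e_j+\dim M_{d+1}e_j .\]
Thus if $Me_j$ is finite dimensional, so is $Me_i$ for every neighbour
$i$ of $j$. As $Q$ is connected, (b) follows.

(c) These elements $x$ form a graded right ideal $L$ with $Le=0$. It is
finite dimensional by (a) and (b), so it is zero by (a).

(d) A graded right ideal $L$ of $B$ equals $LE\cap B$. So $B$ is right
Noetherian by (a), and left Noetherian by symmetry. Let $b\neq0$ be
homogeneous in $B$, and let $L$ be the kernel of left multiplication by
$b$ on $eE$. Then $\rho(L)+\rho(bE)=\rho(eE)=1$, and $\rho(bE)\geq1$.
Hence $L=0$.
\end{proof}

\begin{lem}\label{lem:period}
There is an even integer $N>0$ such that, for all positive multiples
$l$ of $N$ and all $d\geq0$,
\begin{align}
\dim B_{d+l}&\leq\dim B_d+\dim B_l-1,\label{eq:sub}\\
\tr U_l-\tr U_{l+2}&=2|Q_0|-\textstyle\sum_{i,j}c_{ij}^2.\label{eq:trace}
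\end{align}
\end{lem}

\begin{proof}
The eigenvalues of $C$ are algebraic integers whose conjugates all lie
in $[-2,2]$. By Kronecker's theorem they have the form $2\cos\theta$ with
$\theta\in\pi\mathbb{Q}$. Choose $N$ even with $N\theta\in2\pi\mathbb{Z}$
for all these $\theta$. By \eqref{eq:rec}, the matrix $U_d$ acts on the
corresponding eigenspace as $\sin((d+1)\theta)/\sin\theta$, except that
it acts as $(\pm1)^d(d+1)$ for the eigenvalue $\pm2$. Hence
\[U_{d+l}-U_d=l\,(P_++(-1)^dP_-),\]
where $P_\pm$ is the orthogonal projection onto the kernel of $C\mp2$.
The diagonal entries of $P_-$ are non-negative, so comparing the cases
$d$ and $0$ gives \eqref{eq:sub}. Comparing the cases $2$ and $0$ gives
$U_l-U_{l+2}=U_0-U_2=2-C^2$, and \eqref{eq:trace} follows.
\end{proof}

\section{Finiteness over the centre}\label{sec:centre}

We now show that one central element is enough for \Fg. The argument
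takes place in $B$, and the following lemma carries its conclusion back
to $E$.

\begin{lem}\label{lem:extend}
Every homogeneous central element $b$ of $B$ has the form $ze$ for a
homogeneous central element $z$ of $E$.
\end{lem}

\begin{proof}
For a homomorphism of right modules $\psi\colon E_{\geq1}\to E$ we have
$\sum_a\psi(a)a^*=0$. By \eqref{eq:koszul} there is an $x$ with
$\psi(a)=xa$ for all arrows $a$. Thus $\Ext^1_E(R,E)=0$. The module
$E/EeE$ is finite dimensional by Lemma \ref{lem:growth}(b), so
$\Ext^1_E(E/EeE,E)=0$ as well.

Define $\varphi\colon EeE\to E$ by $\varphi(\sum x_jy_j)=\sum x_jby_j$,
for $x_j\in Ee$ and $y_j\in eE$. For $w\in Ee$ we have
$(\sum x_jby_j)w=(\sum x_jy_j)wb$, so $\varphi$ is well defined by Lemma
\ref{lem:growth}(c). It is right $E$-linear, hence it is left
multiplication by some $z\in E$, which we may take homogeneous. Then
$zw=wb$ for all $w\in Ee$. In particular $ze=b$. Moreover
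$(zx-xz)w=xwb-xwb=0$ for all $x\in E$ and $w\in Ee$, so $z$ is central by
Lemma \ref{lem:growth}(c).
\end{proof}

\begin{thm}\label{thm:one}
The algebra $\L$ satisfies \Fg\ if and only if $E$ has a non-zero
homogeneous central element of positive degree.
\end{thm}

\begin{proof}
The condition is necessary by Proposition \ref{prop:criterion}, since
$E$ is infinite dimensional. Conversely, let $z$ be such an element.
Then $f=ze$ is central in $B$, and it is non-zero by Lemma
\ref{lem:growth}(c). Replacing $f$ by a power and $N$ by a multiple, we
may assume that $f$ has degree $N$. Put $A=\bigoplus_mB_{mN}$. We compute
in the division ring of fractions of $B$.

\emph{Step 1: $A$ is commutative.} The space $W=B_{mN}f^{-m}$ contains
$1$, and $\dim W^j\leq\dim B_{jmN}\leq jmN+1$. By Theorem
\ref{thm:quoted}(d) the elements of $W$ commute, and hence so do those of
$B_{mN}$. Any two homogeneous elements of $A$ can be brought to the same
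degree by multiplying by powers of $f$, so they commute.

\emph{Step 2: $A$ is stable under conjugation.} Let $F$ be the field of
fractions of $A$. Let $0\neq b\in B_d$, and put $\sigma_b(u)=bub^{-1}$ for
$u\in A$. If $x\in B$ is homogeneous of degree congruent to $d$ modulo
$N$, then $xb^{-1}=(xb^{N-1})b^{-N}$ lies in $F$. Taking $x=bu$ shows that
$\sigma_b(A)\subseteq F$. So $\sigma_b(u)$ commutes with $xb^{-1}$, that is,
\begin{equation}\label{eq:sigma}
\sigma_b(u)\,x=xu .
\end{equation}
In particular $\sigma_b$ depends only on $d$ modulo $N$.

Let $l$ be a positive multiple of $N$, and put $S=B_l+\sigma_b(B_l)$. By
\eqref{eq:sigma}, multiplication maps $S\otimes_kB_d$ to $B_{d+l}$. Its
kernel meets the closed cone of pure tensors only in $0$, and this cone
has dimension $\dim S+\dim B_d-1$. As $k$ is algebraically closed, the
codimension of the kernel is at least this number (Hopf's lemma).
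Together with \eqref{eq:sub} this gives
\[\dim S+\dim B_d-1\leq\dim B_{d+l}\leq\dim B_l+\dim B_d-1 .\]
Hence $S=B_l$. The maps $\sigma_b$ thus form a finite group $G$ of graded
automorphisms of $A$, and the fixed ring $A^G$ is central in $B$.

\emph{Step 3: finite generation.} For each residue $s$ modulo $N$, a
graded right $A$-submodule $L$ of $\bigoplus_{d\equiv s}B_d$ is the
intersection of this space with $LB$. Since $B$ is Noetherian, it follows
that $A$ is a finitely generated algebra and that $B$ is a finite
$A$-module. By Noether's theorem on invariants, $A$, and hence $B$, is
finite over $k[b_1,\dots,b_m]$ for some homogeneous $b_i\in A^G$ of
positive degree. Write $b_i=z_ie$ as in Lemma \ref{lem:extend}, and put
$M=E/(z_1,\dots,z_m)$. Then $eMe=B/(b_1,\dots,b_m)$ is finite
dimensional. By Lemma \ref{lem:growth}(b) so is $eM$, and by the left
version of that statement so is $M$. Therefore $E$ is finite over
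$k[z_1,\dots,z_m]$, and Proposition \ref{prop:criterion} applies.
\end{proof}

\section{The $\tD_n$-, $\tDZ_n$- and $\tE_n$-cases}\label{sec:count}

The graphs $\tD_n$, $\tE_6$, $\tE_7$ and $\tE_8$ are trees, so for them
$\sum c_{ij}^2=2|Q_0|-2$. The graph $\tDZ_n$ is a tree with one loop
added, so for it $\sum c_{ij}^2=2|Q_0|-1$. The next result therefore
covers all these types at once.

\begin{prop}\label{prop:count}
If $\sum_{i,j}c_{ij}^2<2|Q_0|$, then $\L$ satisfies \Fg.
\end{prop}

\begin{proof}
Let $N$ be as in Lemma \ref{lem:period}, put $W=\bigoplus_ie_iE_Ne_i$, and
let
\[Y=\{(z,z')\in W\oplus W\mid za=az'\text{ for all arrows }a\}.\]
For an arrow $a\colon i\to j$ the element $za-az'$ lies in
$e_iE_{N+1}e_j$. So $Y$ is defined by
$\tr(U_{N+1}C)=\tr U_N+\tr U_{N+2}$ linear equations in $2\tr U_N$
unknowns. By \eqref{eq:trace},
\[\dim Y\geq\tr U_N-\tr U_{N+2}=2|Q_0|-\sum_{i,j}c_{ij}^2>0 .\]

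Let $(z,z')\in Y$. Then $\sum_aaza^*=\sum_aaa^*z'=0$. By \eqref{eq:koszul}
there is a unique $z''\in E_N$ with
$\sum_aaz\otimes a^*=\sum_az''a\otimes a^*$. The left hand side commutes
with $R$, so $z''\in W$. Comparing coefficients of the $a^*$ gives
$z''a=az$ for all $a$. Thus $(z,z')\mapsto(z'',z)$ is a linear operator on
$Y$. An eigenvector with eigenvalue $c$ has the form $(cw,w)$, where
\[0\neq w\in W\qquad\text{and}\qquad aw=c\,wa\quad\text{for all arrows }a.\]
Here $c\neq0$, since $Vw\neq0$ by the left version of \eqref{eq:koszul}.
So $wE=Ew$, and $we\neq0$ by Lemma \ref{lem:growth}(c). As $B$ is a
domain, no power of $w$ is zero. Now $xw=c^dwx$ for $x\in E_d$, and taking
$x=w$ gives $c^N=1$. Hence $w^N$ is a non-zero central element, and
Theorem \ref{thm:one} applies.
\end{proof}

\section{The $\tZ_n$-case}\label{sec:Z}

Here we take $n>0$. The type $\tZ_0$ belongs with the algebras of the
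next section.

\begin{prop}\label{prop:Z}
If $\L$ is of type $\tZ_n$ with $n>0$, then $\L$ satisfies \Fg.
\end{prop}

\begin{proof}
Colour the $n+2$ edges of the graph, loops included, alternately from
left to right. Let $x$ and $y$ in $E$ be the sums of the arrows of the
two colours. Each vertex meets exactly one edge of each colour, so
$\omega_i$ is a combination of $e_ix^2$ and $e_iy^2$ with non-zero
coefficients. Rescaling the arrows one edge at a time, from left to
right, we turn the relations into $x^2=y^2$. This element is non-zero,
and it commutes with $x$, $y$ and the $e_i$, which generate $E$. Now
apply Theorem \ref{thm:one}.
\end{proof}

\section{The $\tA_n$- and $\tZ_0$-cases}\label{sec:A}

In the remaining types $Q$ has vertices $i\in\mathbb{Z}/(n+1)$ and arrows
$a_i\colon i\to i+1$ and $\overline{a}_i\colon i+1\to i$, where $n=0$
stands for $\tZ_0$. Put $x=\sum a_i$ and $y=\sum\overline{a}_i$. For a
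suitable choice of arrows the relations of $E$ take one of the forms
\begin{align}
yx&=\kappa\,xy,&&\textstyle\kappa=\sum_i\kappa_ie_i\text{ with all }
\kappa_i\in k\setminus\{0\},\tag{Q}\\
yx&=xy+e_0x^2,&&n\leq1.\tag{J}
\end{align}
Indeed, for $n\geq2$ there are no multiple arrows, and we have (Q). For
$n=1$, interchange the tensor factors of $\omega_1$. The result is carried
to $\omega_0$ by an automorphism $g$ of $e_0Ve_1$. Choose the basis
$a_0,\overline{a}_1$ of $e_0Ve_1$ so that $g$ is triangular, and then
$a_1,\overline{a}_0$ so that $\omega_1=\overline{a}_0a_0-a_1\overline{a}_1$.
Either $g$ can be made diagonal, which gives (Q), or up to a scalar we
can arrange that $g(a_0)=a_0$ and $g(\overline{a}_1)=\overline{a}_1-a_0$,
which gives (J). For $n=0$, a binary quadratic form over $k$ has a
non-trivial zero, so in some basis the relation has no $y^2$ term and
reads $yx=\beta xy+\gamma x^2$ with $\beta\neq0$. If $\beta\neq1$, we remove
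$\gamma$ by adding a multiple of $x$ to $y$. If $\beta=1$, we rescale $x$
so that $\gamma$ is $0$ or $1$.

In case (Q) the \emph{parameter} of $\L$ is $q=\prod_i\kappa_i$. This is
the scalar $q$ of \cite{ES}, where the arrows are scaled so that
$\kappa_i=1$ for $i\neq0$. We call (J) the \emph{Jordan relation}.

\begin{prop}\label{prop:A}
In case \textup{(Q)}, the algebra $\L$ satisfies \Fg\ if and only if $q$ is
a root of unity. In case \textup{(J)}, it satisfies \Fg\ if and only if
$\kar k>0$.
\end{prop}

\begin{proof}
We use Theorem \ref{thm:one}. The monomials $u=e_ix^sy^t$ span $E$, and
they form a basis since $\dim E_d=\mu(E_d)=(n+1)(d+1)$. The elements
$X=x^{n+1}$ and $Y=y^{n+1}$ commute with $R$.

In case (Q) we have $yX=qXy$ and $Yx=qxY$. If $q^m=1$, then $X^m$ is
central. In general $uX=q^tXu$ and $Yu=q^suY$, so a central element
involves only monomials with $q^s=q^t=1$. If $q$ is not a root of unity,
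these have degree zero.

In case (J) we have $yX=X(y+x)$, and so $yX^m=X^m(y+mx)$. If
$\kar k=p>0$, then $X^p$ is central. Let $\kar k=0$. Then
\[uX-Xu=t\,e_ix^{s+n+2}y^{t-1}+(\text{terms of lower degree in }y),\]
so a homogeneous central element does not involve $y$. As it commutes
with $R$ and $x$, it is a scalar multiple of some $X^m$. But $X^m$
commutes with $y$ only for $m=0$.
\end{proof}

This completes the proof of the Theorem. The cases $\lambda<2$ and
$\lambda>2$ were settled in Section \ref{sec:background}, and
Propositions \ref{prop:count}, \ref{prop:Z} and \ref{prop:A} cover every
type with $\lambda=2$.

\end{document}
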